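\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ellone}[1]{\|#1\|_1}
\newcommand{\ellinfty}[1]{\|#1\|_\infty}

\title{\bfseries Exact Maximin Share Fairness via Doubling Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barman, Rammohan, and Sethia proved that, with $m$ indivisible goods and monotone valuations, all agents can receive their maximin shares if goods may be duplicated: at most $m$ goods are handed out in total, counting copies, and no good goes to more than $3\log m$ agents. We give a short deterministic proof of this theorem. It uses two averaging steps and the inequality $(1+1/n)^n\le e$, and it improves the multiplicity bound to $\log m+2.45$. Changing one parameter gives $(1+o(1))\ln m/\ln\ln m$, which is optimal including the leading constant.
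\end{abstract}

\section{Introduction}

The maximin share (MMS) of an agent is the value she can secure by splitting the goods into $n$ bundles, where $n$ is the number of agents, and keeping the worst one \cite{Budish}. It may be impossible to give all agents their shares at once, even when valuations are additive \cite{KPW}. Barman, Rammohan, and Sethia \cite{BRS} showed that a little duplication removes this obstacle for all monotone valuations. Their main theorem \cite[Theorem 3.1]{BRS} meets every share while assigning at most $m$ goods in total and using each good at most $3\log m$ times.

Their proof gives each agent a random bundle of her MMS partition. A Chernoff bound and a union bound show that the multiplicity requirement fails with probability at most $1/m^2$. Markov's inequality and the integrality of the total show that the other requirement holds with probability at least $1/(m+1)$. The two estimates are then compared. The total is the delicate part, because the required bound $m$ equals its expectation.

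\paragraph{Our Results.}
We reprove the theorem without probability and without trading one requirement against the other. We build $n$ assignments at once, and each agent receives her $n$ MMS bundles, in cyclic order, across them. Each agent thus receives exactly $m$ goods overall, so one of the assignments has total at most $m$ \emph{however the agents choose their cyclic shifts}. The shifts are left free to control multiplicity, and for this each agent takes the shift that is cheapest at prices that double with every sale.

\begin{itemize}
\item This gives the theorem of \cite{BRS}, with multiplicity at most $1+\log(em)$ (Theorem~\ref{thm:main}). The proof invokes no outside result. Given the MMS partitions, it is also a deterministic polynomial-time algorithm.
\item With a larger factor in place of $2$, the same proof gives multiplicity $(1+o(1))\ln m/\ln\ln m$, still with at most $m$ goods in total (Corollary~\ref{cor:tight}).
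\end{itemize}

\paragraph{Additional Related Work.}
The closest subsequent work is that of Akrami et al.\ \cite{ABE}. Also by the probabilistic method, they bound the multiplicity by $O(\ln m/\ln\ln m)$, and they give a matching lower bound and a randomized algorithm. So the order of growth in Corollary~\ref{cor:tight} is already known. They also bound the number of \emph{extra} copies, a measure that we do not consider.

Both of our tools have a history. Exponential prices are a standard deterministic substitute for tail bounds \cite{Raghavan}, and are familiar from online routing \cite{AAFPW} and combinatorial auctions \cite{BGN}. In particular, Krysta and V\"ocking \cite{KV} double prices to limit how often a good is oversold. Averaging over cyclic shifts is a classical device, as in Katona's circle method \cite{Katona}. Zhang \cite{Zhang} uses a ``best of $n$ worlds'' argument for MMS under personalized bivalued valuations. Our contribution is to run the price rule on all $n$ shifts together. This secures the exact total $m$, which the price rule alone does not address, at no cost in the multiplicity bound.

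\section{Notation and Preliminaries}

\paragraph{Fair Division Instances.}
An instance $\langle[n],[m],\{v_i\}_{i=1}^n\rangle$ has $n$ agents, $m$ goods, and a monotone valuation $v_i:2^{[m]}\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$ for each agent $i$. As in \cite{BRS}, $\log$ has base $2$. We assume $m\ge2$, since the bound $3\log m$ degenerates to zero at $m=1$.

\begin{definition}[Maximin Share]
The maximin share of agent $i$ is $\mu_i=\max\min_{j\in[n]}v_i(X_j)$, where the maximum ranges over the partitions $(X_1,\dots,X_n)$ of $[m]$ into $n$ possibly empty parts. We fix a partition $\calM^i=(M^i_1,\dots,M^i_n)$ attaining the maximum, and read its subscripts modulo $n$. Thus $v_i(M^i_j)\ge\mu_i$ for every $j$.
\end{definition}

\paragraph{Fair Multi-Allocations.}
A \emph{multi-allocation} is a tuple $\calA=(A_1,\dots,A_n)$ of subsets of $[m]$, which may overlap and need not cover $[m]$. It is an \emph{MMS multi-allocation} if $v_i(A_i)\ge\mu_i$ for all $i$. Let $\chi^\calA_g$ be the number of bundles of $\calA$ that contain good $g$. Then $\ellinfty{\chi^\calA}$ is the largest multiplicity of a good, and $\ellone{\chi^\calA}=\sum_i|A_i|$ is the total number of goods assigned.

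\section{Fair Division of Goods}

\subsection{Monotone Valuations}

\begin{theorem}\label{thm:main}
Every instance with monotone valuations has an MMS multi-allocation $\calA$ with
\[
\ellone{\chi^\calA}\le m
\qquad\text{and}\qquad
\ellinfty{\chi^\calA}\le\lfloor 1+\log(em)\rfloor\le3\log m .
\]
\end{theorem}

\paragraph{Doubling Prices.}
Open $n$ markets. Each market offers all $m$ goods, in unlimited supply, at an initial price of $1$. The agents shop one after another. Agent $i$ has $n$ \emph{plans}, indexed by $r\in[n]$:
\[
\text{plan } r:\quad\text{in every market } t\in[n],\text{ buy the bundle } M^i_{t+r}.
\]
She carries out a plan that is cheapest at the current prices. Afterwards, whenever she has bought good $g$ in market $t$, the price of $g$ in market $t$ is doubled.

\begin{lemma}\label{lem:pay}
No agent pays more than $em$.
\end{lemma}

\begin{proof}
Let $P$ be the sum of all $nm$ current prices when agent $i$ arrives. Since $\calM^i$ is a partition, each good in each market belongs to exactly one of her $n$ plans. Their costs therefore add up to $P$, and she pays at most $P/n$. The doubling increases $P$ by exactly her payment, hence by a factor of at most $1+1/n$. Initially $P=nm$, so $P\le nm(1+1/n)^n\le enm$ throughout, and every payment is at most $P/n\le em$.
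\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each agent buys each part of her partition once, so she buys exactly $m$ goods. The $n$ markets thus make $nm$ sales altogether, and some market makes at most $m$. Let $A_i$ be the bundle that agent $i$ buys in this market. Then $\ellone{\chi^\calA}\le m$, and $v_i(A_i)\ge\mu_i$ because $A_i$ is a part of $\calM^i$.

If this market sells a good $k\ge1$ times, the last buyer pays $2^{k-1}$ for it. By Lemma~\ref{lem:pay}, $2^{k-1}\le em$, that is, $k\le\lfloor1+\log(em)\rfloor$. This bound equals $3=3\log m$ when $m=2$, and it is at most $3\log m$ when $m\ge3$ because then $2em<m^3$.
\end{proof}

\begin{remark}
Given the partitions, an agent can price all her plans with $O(nm)$ additions of integers no larger than $enm$. The whole construction therefore takes $O(n^2m)$ arithmetic operations.
\end{remark}

\subsection{Tightness of the Multiplicity Bound}

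Nothing in this subsection is needed for Theorem~\ref{thm:main}. We record that the same argument is asymptotically optimal once the factor $2$ is tuned.

\begin{corollary}\label{cor:tight}
For every real $b>1$, every instance with monotone valuations has an MMS multi-allocation $\calA$ with
\[
\ellone{\chi^\calA}\le m
\qquad\text{and}\qquad
\ellinfty{\chi^\calA}\le1+\frac{\ln m+b-1}{\ln b}.
\]
In particular, one can have $\ellone{\chi^\calA}\le m$ together with $\ellinfty{\chi^\calA}\le(1+o(1))\ln m/\ln\ln m$ as $m\to\infty$, uniformly in $n$.
\end{corollary}

\begin{proof}
Multiply prices by $b$ instead of $2$. Each agent now increases $P$ by $b-1$ times her payment, so every payment is at most $m(1+(b-1)/n)^n\le me^{b-1}$. Choose the market as before. A good sold there $k\ge1$ times satisfies $b^{k-1}\le me^{b-1}$, which is the stated bound. For the last claim take $b=\ln m/\ln\ln m$, so that $b=o(\ln m)$ and $\ln b=(1-o(1))\ln\ln m$.
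\end{proof}

\begin{remark}
The leading constant $1$ cannot be lowered. Lower bounds of this order appear in \cite{BRS,ABE}, the latter with $m=n^n$ goods, and we include a short verification without claiming novelty. For $n\ge3$, take $[n]^n$ as the set of goods. Let $v_i(S)=1$ if $S$ contains a slice $\{x:x_i=j\}$ for some $j\in[n]$, and let $v_i(S)=0$ otherwise. These valuations are monotone and $\mu_i=1$. In an MMS multi-allocation, each $A_i$ contains a slice $\{x:x_i=j_i\}$, so all $n$ agents receive the good $(j_1,\dots,j_n)$. Finally, $n=\ln m/\ln n\ge\ln m/\ln\ln m$.
\end{remark}

\section{Conclusion and Future Work}

The two requirements in the theorem of \cite{BRS} can be met independently: cyclic shifts control the total number of goods, and doubling prices control the multiplicity. Our construction uses the valuations only through the partitions $\calM^i$. It would be interesting to know whether prices that also reflect the valuations can simplify the sharper bounds of \cite{BRS} for identically ordered instances.

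\end{document}
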